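\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}

\title{Symmetric $1$-Dependent Colorings via Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holroyd and Liggett proved that for every $q\geq 4$ the integers have a
stationary $1$-dependent $q$-coloring whose law is unchanged by permuting the
colors or reflecting the line. We give a short, self-contained proof. A single
induction yields both consistency and $1$-dependence for a recursion with
geometric weights, due to Holroyd, Hutchcroft and Levy. The new observation is
that the resulting cylinder probabilities are the solution of least Euclidean
norm to the equations expressing $1$-dependence. Reflection invariance is then
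a consequence of Pythagoras' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $[q]=\{1,\dots,q\}$. A random sequence $X=(X_i:i\in\Z)$ with entries in
$[q]$ is a \emph{$q$-coloring} if neighboring entries almost surely differ. It
is \emph{stationary} if its law is shift-invariant, and \emph{$k$-dependent} if
$(X_i:i\leq m)$ is independent of $(X_i:i>m+k)$ for every $m$. Holroyd and
Liggett found a stationary $1$-dependent $4$-coloring in \cite{HL}, and in
\cite{HL2} they obtained the following theorem. Our purpose is to simplify its
proof.

\begin{Theo}\label{main}
Let $q\geq 4$ be an integer. There is a stationary $1$-dependent $q$-coloring
$X$ of the integers that has the same law as $(X_{-i}:i\in\Z)$, and the same
law as $(\sigma(X_i):i\in\Z)$ for every permutation $\sigma$ of $[q]$.
\end{Theo}

We know of two earlier proofs. Both express the probability of a word as a
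weighted sum of the probabilities of the words obtained by deleting one letter.
In \cite{HL2} the weights are values of Chebyshev polynomials. Reflection
invariance is then evident, but consistency and $1$-dependence rest on a series
of polynomial identities and on an auxiliary relation, which is proved by
deleting pairs of letters and solving an overdetermined linear system.
Holroyd, Hutchcroft and Levy \cite{HHL} obtained the same process, among
others, from Mallows permutations. Their weights are geometric, which makes
$1$-dependence easier. The difficulty moves to reflection invariance, which has
a section of its own there and is described as requiring ``a further highly
non-trivial combinatorial argument.'' (A recent operator construction of Flin,
Li and Suomela \cite{FLS} gives a $1$-dependent coloring with a large number of
colors, but does not give Theorem~\ref{main}.)

The proof below needs neither the auxiliary relation nor the combinatorial
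argument. We use the geometric weights of \cite{HHL}. Consistency and
$1$-dependence are checked together in Proposition~\ref{factor}, by a compact
form of the cancellation argument of \cite{HL,HHL}. The new ingredient is
Proposition~\ref{squares}, whose proof takes a few lines. It says that, given
the probabilities of shorter words, those of the words of length $n$ uniquely
minimize the sum of squares subject to the coloring and $1$-dependence
constraints. This description does not distinguish left from right, so the
process is reflection invariant.

Section 2 defines the cylinder probabilities. The two propositions are proved
in Section 3, and Theorem~\ref{main} is deduced from them in Section 4. The
only outside result used is Kolmogorov's extension theorem.

\section{The construction}

A \emph{word} of length $n\geq 0$ is an element $x=x_1\cdots x_n$ of $[q]^n$.
It is \emph{proper} if $x_i\neq x_{i+1}$ for $1\leq i<n$. We write $\emptyset$
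for the empty word, $xy$ for the concatenation of $x$ and $y$, $\widehat x_i$
for $x$ with its $i$th letter removed, and $\overline x=x_n\cdots x_1$ for the
reversal of $x$. For any function $F$ on words, put
$$F(x*y)=\sum_{a\in[q]}F(xay).$$

Since $q\geq 4$, we can fix a real number $t\geq 1$ with
\begin{equation}\label{tdef}
q=(1+t^{-1})+(1+t).
\end{equation}
Let $B(\emptyset)=1$, let $B(x)=0$ if $x$ is not proper, and for proper $x$ of
length $n\geq 1$ let
\begin{equation}\label{Bdef}
B(x)=\sum_{i=1}^n t^i B(\widehat x_i).
\end{equation}
Clearly $B\geq 0$. If $x$ is proper then so is $\widehat x_1$, and hence
$B(x)>0$ by induction. We may therefore define a probability distribution on
each $[q]^n$ by
$$P(x)=\frac{B(x)}{Z_n},\qquad\text{where } Z_n=\sum_{x\in[q]^n}B(x).$$

For $q=4$ we have $t=1$, and this is the construction of \cite{HL}. For general
$q$ it is that of \cite{HHL}, with Mallows parameter $1/t$. The merit of
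geometric weights is that shifting the index $i$ only multiplies them by a
constant, so the recursion for a long word contains the recursions for its
pieces. Their drawback is that they hide the reflection symmetry. For example,
\begin{align*}
B(1213)&=(t+t^3)B(123)+t^4B(121),\\
B(3121)&=(t^2+t^4)B(123)+tB(121),
\end{align*}
and it is not apparent that these are equal.

\section{Preliminary results}

The first proposition expresses $1$-dependence. Since empty words are allowed,
it also expresses consistency at both ends. The device of using indicator terms
to extend the recursion to words that are not proper is taken from Holroyd,
Hutchcroft and Levy; see for instance \cite[Section 2]{HHLc}.

\begin{Prop}\label{factor}
For all $m,n\geq 0$ and all $x\in[q]^m$ and $y\in[q]^n$,
\begin{equation}\label{onedep}
P(x*y)=P(x)P(y).
\end{equation}
\end{Prop}

\begin{proof}
It is enough to find constants $c_{m,n}$ such that
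\begin{equation}\label{prop}
B(x*y)=c_{m,n}B(x)B(y),\qquad x\in[q]^m,\ y\in[q]^n.
\end{equation}
Indeed, summing \eqref{prop} over $x$ and $y$ gives $Z_{m+n+1}=c_{m,n}Z_mZ_n$,
and dividing \eqref{prop} by this equation gives \eqref{onedep}.

We use induction on $m+n$. Both sides of \eqref{prop} vanish unless $x$ and $y$
are proper, so assume that they are. We claim that for every $a\in[q]$,
\begin{equation}\label{expand}
\begin{aligned}
B(xay)={}&\sum_{i=1}^m t^iB(\widehat x_iay)
 +t^{m+1}\sum_{j=1}^n t^jB(xa\widehat y_j)\\
&+t^{m+1}\Bigl(1-(1+t^{-1})\ind[a=x_m]-(1+t)\ind[a=y_1]\Bigr)B(xy),
\end{aligned}
\end{equation}
where an indicator that refers to a letter of an empty word is $0$. If both
indicators are $0$, then $xay$ is proper and \eqref{expand} is \eqref{Bdef}. If
both are $1$, then none of the words in \eqref{expand} is proper. If only the
first is $1$, then the left side is $0$, and every word in the two sums
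contains the equal neighbors $x_ma$, except for $\widehat x_may=xy$. Its
contribution $t^mB(xy)$ cancels the second line. If only the second is $1$, the
same happens with the contribution $t^{m+2}B(xy)$ of $xa\widehat y_1=xy$. This
proves the claim.

Now sum \eqref{expand} over $a$, and apply the induction hypothesis and then
\eqref{Bdef} to each of the two sums. Setting $c_{-1,n}=c_{m,-1}=0$ to account
for empty sums, we get
$$B(x*y)=\bigl(c_{m-1,n}+t^{m+1}c_{m,n-1}\bigr)B(x)B(y)+t^{m+1}r_{m,n}B(xy),$$
where
$$r_{m,n}=q-(1+t^{-1})\ind[m\geq 1]-(1+t)\ind[n\geq 1].$$
If $m,n\geq 1$, then $r_{m,n}=0$ by \eqref{tdef}. Otherwise $x$ or $y$ is empty,
and $B(xy)=B(x)B(y)$. Either way, \eqref{prop} holds with a constant that
depends only on $m$ and $n$. When $m=n=0$ both sums are empty and no induction
hypothesis is used, so the base case is included.
\end{proof}

Once the probabilities of shorter words are known, \eqref{onedep} is a system
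of linear equations for the probabilities of the proper words of length
$m+n+1$. Recall that a solution of a linear system has least norm exactly when
it is orthogonal to all solutions of the homogeneous system. A recursion by
deletion of letters guarantees this orthogonality, whatever its weights may be.

\begin{Prop}\label{squares}
Let $Q$ be a real function on words that vanishes on words that are not proper,
and satisfies $Q(x*y)=Q(x)Q(y)$ for all $x$ and $y$. If $n\geq 1$ and $Q$
agrees with $P$ on all words of length less than $n$, then
\begin{equation}\label{pyth}
\sum_{x\in[q]^n}Q(x)^2=\sum_{x\in[q]^n}P(x)^2
+\sum_{x\in[q]^n}\bigl(Q(x)-P(x)\bigr)^2.
\end{equation}
\end{Prop}

\begin{proof}
Let $f=Q-P$ on $[q]^n$. The sum of $f$ over any one coordinate is zero, because
for words $u$ and $v$ of total length $n-1$, Proposition~\ref{factor} gives
$$f(u*v)=Q(u)Q(v)-P(u)P(v)=0.$$
Since $f(x)=0$ unless $x$ is proper, \eqref{Bdef} yields
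$$\sum_{x\in[q]^n}f(x)B(x)=\sum_{i=1}^n t^i\sum_{x\in[q]^n}f(x)B(\widehat x_i).$$
The factor $B(\widehat x_i)$ does not depend on $x_i$, so summing over $x_i$
first shows that each inner sum is zero. Thus $f$ is orthogonal to $P=B/Z_n$,
and \eqref{pyth} is Pythagoras' theorem.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking one of the words in \eqref{onedep} to be empty gives
$$\sum_{a\in[q]}P(xa)=P(x)=\sum_{a\in[q]}P(ax).$$
By Kolmogorov's extension theorem, there is a process $X$ with
$$\P(X_{j+1}=x_1,\dots,X_{j+n}=x_n)=P(x),\qquad j\in\Z,\ x\in[q]^n.$$
It is stationary, and it is a $q$-coloring because $P$ is supported on proper
words. By \eqref{onedep}, any finite block of $X$ ending at site $m$ is
independent of any finite block beginning at site $m+2$, so $X$ is
$1$-dependent. Permuting the colors preserves properness and commutes with
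deletion of letters, so it preserves $B$, and hence the law of $X$.

For reflection invariance, let $Q(x)=P(\overline x)$. We must show that $Q=P$.
The function $Q$ vanishes on words that are not proper, and
$$Q(x*y)=P(\overline y*\overline x)=P(\overline y)P(\overline x)=Q(x)Q(y).$$
Also $Q(\emptyset)=P(\emptyset)$. Suppose that $n\geq 1$ and that $Q=P$ on words
of length less than $n$, so that \eqref{pyth} holds. Reversal is a bijection of
$[q]^n$, so the first two sums in \eqref{pyth} are equal. The third is therefore
zero, which means that $Q=P$ on $[q]^n$. The result follows by induction.
\end{proof}

We end by noting that $X$ is the process of \cite{HL2}. Let $x\in[q]^n$ be
proper. Applying \eqref{Bdef} to $\overline x$ and using reflection invariance
shows that \eqref{Bdef} remains true with $t^{n+1-i}$ in place of $t^i$. Write
$t=e^{2s}$, so that $\cosh s=\sqrt q/2$ by \eqref{tdef}. The average of the two
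recursions is
$$B(x)=t^{(n+1)/2}\sum_{i=1}^n\cosh\bigl((n-2i+1)s\bigr)B(\widehat x_i).$$
Since $\cosh(js)$ is the value of the Chebyshev polynomial $T_{|j|}$ at
$\sqrt q/2$, this becomes the defining recursion of \cite{HL2} after
normalization. The difference of the two recursions gives, for $q>4$, the
auxiliary relation of that paper mentioned in the introduction.

\end{document}
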